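\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\tilde O}
\newcommand{\rounds}{\tO(\sqrt n+D)}
\newcommand{\cut}{\mathsf{Cut}}

\title{Distributed Weighted Min-Cut via Random Euler Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exact minimum cut of a weighted network with $n$ vertices and hop-diameter $D$ can be found in $\rounds$ rounds of the CONGEST model [Dory, Efron, Mukhopadhyay, Nanongkai, STOC'21]. The original proof and its simplification [Ghaffari, Zuzic, PODC'22] both decompose a spanning tree into paths, work out which pairs of paths must be compared, and schedule the comparisons.

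We give a short proof that does not decompose the tree. We add a few random edges to it and double some tree edges to make all degrees even. With constant probability, an Euler tour of the resulting graph crosses the minimum cut only twice, so one side of the cut is an interval of the tour. The best interval is then found by $O(\log^2 n)$ prefix computations along the tour. Apart from broadcasting, the only results we use without proof are the distributed MST algorithm and Karger's sampling theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Min-cut.} The min-cut problem asks for a partition of the vertices of a weighted graph into two nonempty sides with the least total weight between them. Karger's near-linear time algorithm \cite{Kar00} reduces it to the \emph{minimum 2-respecting cut} problem: given a spanning tree, find the lightest cut among those crossed by at most two tree edges. The latter problem has since received simpler and faster sequential solutions \cite{BLS20,MN20,GMW21,GH26}.

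\paragraph{Distributed min-cut.} In the CONGEST model the graph is also the communication network, and each edge carries $O(\log n)$ bits per round. Here even an approximate min-cut takes $\tilde\Omega(\sqrt n+D)$ rounds \cite{DHK11}, where $n$ is the number of vertices and $D$ is the hop-diameter. The symbols $\tO$ and $\tilde\Omega$ suppress factors polylogarithmic in $n$.

\paragraph{Previous works.} The lower bound was first matched by approximation algorithms \cite{GK13,NS14}. Exact algorithms with sublinear round complexity followed for simple graphs \cite{DHNS19,GNT20}. Dory, Efron, Mukhopadhyay and Nanongkai \cite{DEMN21} then gave an exact $\rounds$-round algorithm for weighted graphs.

Karger's reduction carries over easily to the distributed setting, and the difficulty lies in the 2-respecting problem. Following \cite{MN20}, Dory et al.\ break the tree into paths and prove that each path is ``interested'' in few others. They compare the interested pairs using several procedures, depending on the types of the two paths. The simplest later proof we know is by Ghaffari and Zuzic \cite{GZ22}. It keeps the interesting paths and arranges the comparisons as a chain of reductions in the Minor-Aggregation model, extended with virtual nodes. That work also gives faster algorithms on special networks and a deterministic 2-respecting algorithm; we do not address these extensions. Table~\ref{tab:compare} compares the proofs.

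\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|p{6.3cm}|p{6.3cm}|}
\hline
\textbf{Proof} & \textbf{From trees to paths} & \textbf{Searching and communicating}\\
\hline
\cite{DEMN21} & Fragment and layering decompositions; sampling and counting interesting paths; highway pairing & Routing trick; path partitioning; cases for non-highways, highways and super-highways\\
\hline
\cite{GZ22} & Centroid and heavy-light decompositions; subtree and star instances; finding and counting interesting paths & Path-to-path recursion; Minor-Aggregation with virtual nodes, simulated by shortcuts\\
\hline
Here & A random Euler tour & Binary search by prefix computations along the tour\\
\hline
\end{tabular}
\caption{\small Ingredients of the $\rounds$-round algorithms for the 2-respecting problem.}\label{tab:compare}
\end{table}

\paragraph{Our results.} We give new proofs of both main theorems of \cite{DEMN21}.

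\begin{theorem}\label{thm:main}
There is a CONGEST algorithm that, with high probability, finds an exact min-cut of a weighted graph in $\rounds$ rounds.\footnote{High probability (w.h.p.) is probability at least $1-n^{-c}$, for any desired constant $c$. A cut is \emph{found} when each vertex knows its value and knows which of its own edges cross it.}
\end{theorem}

\begin{theorem}\label{thm:2res}
There is a CONGEST algorithm that, given any spanning tree of a weighted graph, finds a minimum 2-respecting cut with high probability in $\rounds$ rounds.
\end{theorem}

The proof rests on two lemmas.
\begin{itemize}
\item \emph{Random tour lemma} (Lemma~\ref{lem:random}): A spanning tree can be extended at random to a sparse Eulerian graph that, with constant probability, has exactly two edges across a given minimum 2-respecting cut. This lemma is our main contribution. It replaces all the tree decompositions and the theory of interesting paths.
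\item \emph{Interval lemma} (Lemma~\ref{lem:interval}): If the vertices are numbered along an Euler tour, the lightest interval can be found with $O(\log^2 n)$ prefix computations and as many rounds of messages between neighbors.
\end{itemize}

Several of our tools are borrowed. Completing a tree to a tour by correcting parities is the idea of Christofides \cite{Chr76}. Wolsey's analysis of it \cite{Wol80} implies that some distribution on tours crosses each min-cut at most three times on average; we need a distribution that a network can sample. Random even subgraphs were used by Pritchard and Thurimella \cite{PT11} to detect cuts with two edges. We compute Euler tours by the method of Atallah and Vishkin \cite{AV84}, and subtree sums by that of Tarjan and Vishkin \cite{TV85}; see \cite{EFN20} for tours of trees in CONGEST. The monotonicity behind the interval lemma is due to Mukhopadhyay and Nanongkai \cite{MN20}. Our search is the usual halving for monotone matrices \cite{AKM87}, phrased in terms of one threshold per vertex as in parametric min-cut \cite{Hoc01}. The second part of Claim~\ref{clm:mono} is a relative of the routing trick of \cite{DEMN21}.

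\section{Overview of the algorithm}\label{sec:overview}

Suppose a closed walk visits every vertex and crosses the cut we seek exactly twice. Number the vertices in order of first visit. Then one side of the cut is an interval. If the walk has length $O(n)$ and uses each edge $O(1)$ times, the network can treat it as a ring and compute prefix sums along it in $\rounds$ rounds. It remains to find such a walk and to search its intervals.

\paragraph{Finding the walk.} Let the cut have value $\mu$ and contain two edges $e,e'$ of the tree $T$. One side is $A\cup B$, where $A$ and $B$ are the parts of $T$ cut off by $e$ and $e'$. Walking around $T$ crosses the cut four times. We would rather enter $A$ through $e$, step directly from $A$ to $B$, and leave through $e'$.

There is plenty of weight between $A$ and $B$: neither set is a lighter cut than their union, which forces weight at least $\mu/2$ between them. So if we sample each edge with probability about its weight divided by $\mu$, we have a constant chance of hitting an edge between $A$ and $B$ and missing the cut. We add an odd number of such edges to $T$ and double tree edges until all degrees are even. Parity then guarantees that $e$ and $e'$ are not doubled, even though the algorithm does not know where they are.

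\paragraph{Searching the intervals.} Consider the intervals $[a,b]$ containing a fixed middle vertex. As $b$ moves right, the best $a$ moves left. Each vertex left of the middle therefore has an \emph{entry time}, the first $b$ for which it lies in the best interval. All vertices find their entry times by a simultaneous binary search. Moreover, a group of vertices can enter at time $b$ only if one of them is adjacent to $b$. That neighbor tells $b$ how the group changes the cut value, and one more prefix sum gives the best value for every $b$.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tours} shows how to compute an Euler tour and communicate along it. Sections~\ref{sec:sampling} and~\ref{sec:interval} prove the two lemmas, and Section~\ref{sec:alg} derives the theorems. Appendix~\ref{app:packing} proves the standard reduction to 2-respecting cuts.

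\section{Preliminaries}\label{sec:prelim}

\subsection{The model and assumptions}

The network is a connected graph $G=(V,E)$ with $n\ge2$ vertices and positive integer weights $w(e)\le\mathrm{poly}(n)$. Vertices have distinct $O(\log n)$-bit identifiers and know their incident edges and weights. In each synchronous round, $O(\log n)$ bits may be sent each way over each edge. A subgraph is \emph{known} if each vertex knows its own edges in it. A random choice concerning an edge is made by one endpoint and sent to the other.

We use two standard tools.
\begin{itemize}
\item Over a BFS tree, any $k$ messages of $O(\log n)$ bits can be broadcast to all vertices in $O(k+D)$ rounds, and a global sum or minimum takes $O(D)$ rounds \cite{Pel00}. In particular, all vertices may be assumed to know $n$ and the total weight $W=\sum_e w(e)$.
\item A minimum spanning tree (MST), for any $O(\log n)$-bit edge costs, can be computed in $O(\sqrt n\log^*n+D)$ rounds \cite{KP98}.
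\end{itemize}

\subsection{2-respecting cuts \& tree packing}

For disjoint $X,Y\subseteq V$, let $w(X,Y)$ be the total weight of the edges between them. A \emph{cut} is a set $\emptyset\ne S\subsetneq V$, and its value is $\cut(S)=w(S,V\setminus S)$. We write $d(v)=\cut(\{v\})$. For disjoint $X$ and $Y$,
\begin{equation}\label{eq:union}
\cut(X\cup Y)=\cut(X)+\cut(Y)-2w(X,Y).
\end{equation}
For a multigraph $H$ on $V$, let $\delta_H(S)$ be the set of its edges with exactly one endpoint in $S$, parallel copies counted separately. If all degrees in $H$ are even, then $|\delta_H(S)|$ is even. The sum $H+H'$ is the union with multiplicities.

A cut $S$ \emph{2-respects} a spanning tree $T$ if $|\delta_T(S)|\le2$. The following reduction is also the starting point of \cite{DEMN21,GZ22}. We include a proof in Appendix~\ref{app:packing}.

\begin{theorem}[\cite{Kar00,Tho07,DHNS19}]\label{thm:packing}
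In $\rounds$ rounds one can compute $O(\log^3n)$ spanning trees of $G$ such that, w.h.p., some min-cut 2-respects one of them.
\end{theorem}

\section{Euler tours and scans}\label{sec:tours}

\begin{definition}[Tour graph]
A \emph{tour graph} is a connected multigraph $H$ on $V$ with even degrees and at most $3n$ edges, made of at most three copies of each edge of $G$.
\end{definition}

Write an Euler tour of $H$ as $v_1,e_1,v_2,\dots,v_N,e_N,v_1$. We regard the $i$-th visit as a \emph{node}, simulated by the vertex $v_i$. The edges of $H$ link these nodes into a \emph{ring}. One round on the ring takes $O(1)$ rounds in $G$.

\begin{claim}\label{clm:euler}
Given a tour graph $H$, the ring of some Euler tour of $H$ can be set up in $\rounds$ rounds, so that each node knows its two links.
\end{claim}

\begin{proof}
Each vertex pairs up its edges in $H$ arbitrarily and creates a node for each pair. This gives at most $3n$ nodes, linked into disjoint cycles. If two nodes of the same vertex lie on different cycles, the vertex can merge the cycles, without communication, by letting the nodes trade one link each.

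To choose the trades, each vertex calls one of its nodes its \emph{hub}. Form a network on the nodes with three kinds of edges: the links, of cost 1; an edge from each hub to every other node of the same vertex, of cost 2; and an edge between the hubs of any two adjacent vertices, of cost 3. Among parallel edges keep a cheapest one. This network has diameter at most $D+2$, and $G$ simulates it with constant overhead, so we can compute its MST.

Since $H$ is connected, the edges of cost 1 and 2 connect all nodes. Hence the MST edges of cost 2 form a spanning tree on the set of cycles. Perform a trade for each of them. In whatever order this is done, each trade merges two different cycles, and a single cycle remains.
\end{proof}

\begin{definition}[Scan]
Suppose some nodes hold a label and a value, of $O(\log n)$ bits each. The nodes with the same label form a \emph{block}, and we require each block to be consecutive among the labelled nodes, in the order $1,\dots,N$. A \emph{scan} tells each labelled node the sum of the values in its block up to itself, from itself onwards, and in total. Minima may be used in place of sums.
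\end{definition}

\begin{claim}\label{clm:scan}
W.h.p., the nodes of the ring can learn their positions $1,\dots,N$ in $\rounds$ rounds, and each scan then takes $\rounds$ rounds.
\end{claim}

\begin{proof}
Mark one link, and mark each other link independently with probability $1/\sqrt n$. W.h.p.\ the marked links break the ring into $O(\sqrt n\log n)$ pieces of $O(\sqrt n\log n)$ nodes each. Every piece broadcasts its end nodes and the marked links at them. All vertices now know how the pieces fit together, and choose the same first piece and direction by a fixed rule.

To scan, each piece computes the running sums within its own part of each block in one pass. It then broadcasts its last label, together with the sum of its values that have this label. Each node adds the sums broadcast under its label by earlier pieces. This is correct because a block that continues beyond a piece has the last label of that piece. The other direction and minima are handled in the same way. The positions are obtained by scanning a single block of ones.
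\end{proof}

\section{Sampling a tour}\label{sec:sampling}

Let $T$ be a spanning tree and let $\Lambda$ be a power of two. We build a random tour graph $H(T,\Lambda)$ as follows.

\medskip\noindent
\fbox{\parbox{0.97\textwidth}{
\begin{enumerate}
\item Put each edge $e\in E$ in a set $R$, independently with probability $\min\{1,w(e)/\Lambda\}$.
\item Take a maximal forest $F_0\subseteq R$. Put each of its edges in $F$, independently with probability $1/2$.
\item Find $J\subseteq T$ such that $H=T+F+J$ has even degrees, and return $H$.
\end{enumerate}}}
\medskip

\begin{claim}\label{clm:build}
The set $J$ exists, $H$ is a tour graph, and w.h.p.\ it is computed in $\rounds$ rounds.
\end{claim}

\begin{proof}
For $F_0$, compute an MST with cost 1 on $R$ and cost 2 elsewhere, and keep its edges in $R$.

Let $U$ be the set of vertices of odd degree in $T+F$, so $|U|$ is even. Put $e\in T$ in $J$ if the two components of $T-e$ each contain an odd number of vertices of $U$. For any vertex $v$, the components of $T-v$ partition $U\setminus\{v\}$. So the degree of $v$ in $J$ has the parity of $|U\setminus\{v\}|$, which is odd exactly when $v\in U$. Thus $H$ has even degrees. It is a sum of three forests, one of which is $T$, so it is a tour graph.

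To compute $J$, set up a ring for the tour graph $T+T$. Give value 1 to one node of each vertex in $U$ and value 0 to all other nodes, and scan. If the two copies of a tree edge $e$ are $e_i$ and $e_j$ with $i<j$, then the nodes $i+1,\dots,j$ are exactly the visits to one component of $T-e$. The endpoints $v_i,v_j$ of $e$ decide whether $e\in J$ by comparing the prefix sums at $i$ and $j$.
\end{proof}

\begin{lemma}[Random tour lemma]\label{lem:random}
Let $S$ be a minimum 2-respecting cut of $T$, let $\mu=\cut(S)$, and suppose $2\mu\le\Lambda<4\mu$. Then $H=H(T,\Lambda)$ satisfies $|\delta_H(S)|=2$ with probability at least $1/36$.
\end{lemma}

\begin{proof}
By a union bound, with probability at least $1-\mu/\Lambda\ge1/2$,
\begin{itemize}
\item[(i)] no edge of $R$ crosses $S$.
\end{itemize}
If only one tree edge crosses $S$, this is enough: $\delta_H(S)$ consists of one or two copies of that edge, and its size is even.

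Suppose two tree edges $e,e'$ cross $S$. Removing them splits $T$ into three components. Call the outer ones $A$ and $B$, so that $\delta_T(A)=\{e\}$ and $\delta_T(B)=\{e'\}$. Replacing $S$ by its complement if needed, we have $S=A\cup B$. Both $A$ and $B$ are 2-respecting cuts, so \eqref{eq:union} gives
\[
2w(A,B)=\cut(A)+\cut(B)-\mu\ \ge\ \mu .
\]
Hence, with probability at least $1-\exp(-w(A,B)/\Lambda)\ge1-\exp(-1/8)>1/9$,
\begin{itemize}
\item[(ii)] $R$ has an edge between $A$ and $B$.
\end{itemize}
Events (i) and (ii) concern disjoint sets of edges, so they are independent. Assume both hold. The endpoints of the edge in (ii) are joined by a path in $F_0$, and by (i) this path stays inside $A\cup B$. So $F_0$ also has an edge between $A$ and $B$. Therefore, with conditional probability $1/2$,
\begin{itemize}
\item[(iii)] $F$ has an odd number of edges between $A$ and $B$.
\end{itemize}

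All three events hold with probability at least $1/36$. In that case $\delta_H(A)$ consists of an odd number of edges from $F$, the edge $e$ from $T$, and another copy of $e$ if $e\in J$. Its size is even, so $e\notin J$. Likewise $e'\notin J$. By (i), $\delta_H(S)=\{e,e'\}$.
\end{proof}

\section{Finding the min interval cut}\label{sec:interval}

Fix a tour graph $H$ and set up its ring. Rename the vertices $1,\dots,n$ in order of first visit. Each vertex learns its number by a scan in which only first visits take part, and tells it to its neighbors. From now on all scans use only first visits, so a block is just an interval of vertices.

An \emph{interval cut} is a set $[a,b]=\{a,\dots,b\}$ with $2\le a\le b\le n$. If $|\delta_H(S)|=2$ and $1\notin S$, the tour enters $S$ once and leaves it once, so $S$ is an interval cut.

\begin{lemma}[Interval lemma]\label{lem:interval}
For any positive integer weights $w(e)\le\mathrm{poly}(n)$, a minimum interval cut can be found with $O(\log^2n)$ scans and $O(D+\log^2 n)$ further rounds.
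\end{lemma}

We first fix $2\le\ell\le m\le r\le n$ and consider only the intervals with $\ell\le a\le m\le b\le r$. Write $C(a,b)=\cut([a,b])$. For $b\in[m,r]$, let $L(b)$ be the smallest $a\in[\ell,m]$ that minimizes $C(a,b)$.

\subsection{Monotonicity}

For $x\in[\ell,m-1]$ and $b\in[m,r]$, define
\[
\Delta_x(b)=d(x)-2w(x,[x+1,b]).
\]
Vertex $x$ can evaluate $\Delta_x(b)$ by itself, for any $b$. By \eqref{eq:union}, it equals $C(x,b)-C(x+1,b)$. Hence
\begin{equation}\label{eq:tele}
C(a,b)-C(a',b)=\sum_{x=a}^{a'-1}\Delta_x(b)\qquad\text{for }\ell\le a\le a'\le m.
\end{equation}

\begin{claim}\label{clm:mono}
Let $m<b\le r$. Then $L(b)\le L(b-1)$. If the inequality is strict, then $b$ has a neighbor in $[L(b),L(b-1)-1]$.
\end{claim}

\begin{proof}
Since $\Delta_x(b)=\Delta_x(b-1)-2w(x,b)$, equation \eqref{eq:tele} gives
\[
C(a,b)-C(a',b)=\bigl(C(a,b-1)-C(a',b-1)\bigr)-2w([a,a'-1],b).
\]
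Take $a=L(b-1)$ and any $a'>a$. The right side is at most 0, so $a'\ne L(b)$. This proves the first part. If $L(b)<L(b-1)$, take $a=L(b)$ and $a'=L(b-1)$. The left side is at most 0. The term in parentheses is positive, because $a'$ is the smallest minimizer for $b-1$. So $w([a,a'-1],b)>0$.
\end{proof}

\subsection{Computing entry times}

The \emph{entry time} $t(x)$ of $x\in[\ell,m-1]$ is the least $b\in[m,r]$ with $L(b)\le x$, or $r+1$ if there is none. It is nonincreasing in $x$. By Claim~\ref{clm:mono}, for all $b\in[m,r]$,
\begin{equation}\label{eq:entry}
L(b)\le x\iff t(x)\le b.
\end{equation}

\begin{claim}\label{clm:entry}
With $O(\log n)$ scans, every $x\in[\ell,m-1]$ can learn $t(x)$.
\end{claim}

\begin{proof}
Each $x$ runs a binary search for $t(x)$, starting from the range $[m,r+1]$. In each phase, a range $[p,q]$ with $p<q$ is replaced by $[p,b]$ or $[b+1,q]$, where $b=\lfloor(p+q)/2\rfloor$. We implement a phase with two scans.

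All searches halve their ranges by the same rule. So the vertices currently holding $[p,q]$ are exactly those with $t(x)\in[p,q]$. They form an interval $[x_1,x_2]$, which we use as a block. The vertices of $[\ell,m-1]$ to its left have $t(x)>q>b$, and those to its right have $t(x)<p\le b$. By \eqref{eq:entry}, $L(b)\in[x_1,x_2+1]$.

The first scan gives each $x$ in the block the sum
\[
s_x=\sum_{y=x}^{x_2}\Delta_y(b)=C(x,b)-C(x_2+1,b).
\]
The second tells the block its lexicographically smallest pair $(s_y,y)$. If $s_y\le0$ then $L(b)=y$, and otherwise $L(b)=x_2+1$. Each $x$ in the block now knows whether $L(b)\le x$, that is, whether $t(x)\le b$.
\end{proof}

\subsection{Computing cut values}

\begin{claim}\label{clm:values}
Given the entry times, every $b\in[m,r]$ can learn $f(b)=C(L(b),b)$ with two scans and $O(1)$ further rounds.
\end{claim}

\begin{proof}
Let $X_b=\{x:t(x)=b\}$ and $\sigma_b=\sum_{x\in X_b}\Delta_x(b)$. By \eqref{eq:entry}, $X_m=[L(m),m-1]$ and $X_b=[L(b),L(b-1)-1]$ for $b>m$. To get from $[L(b-1),b-1]$ to $[L(b),b]$, add first $b$ and then $X_b$. By \eqref{eq:union} and \eqref{eq:tele},
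\begin{equation}\label{eq:inc}
f(m)=d(m)+\sigma_m,\qquad
f(b)-f(b-1)=d(b)-2w\bigl(b,[L(b-1),b-1]\bigr)+\sigma_b .
\end{equation}

Scan the blocks $X_m\cup\{m\},X_{m+1},\dots,X_r$, where $x<m$ has value $\Delta_x(t(x))$ and $m$ has value 0. This tells $\sigma_b$ to the members of $X_b$, and $\sigma_m$ to $m$. Each member of each $X_b$ then sends $(b,\sigma_b)$ to all its neighbors.

Consider a vertex $b>m$ and the messages it gets from $[\ell,m-1]$. If $X_b\ne\emptyset$, one of them contains $\sigma_b$, by Claim~\ref{clm:mono}. If none does, then $\sigma_b=0$. By \eqref{eq:entry}, the messages also tell $b$ which of its neighbors lie in $[L(b-1),b-1]$. So every $b\in[m,r]$ knows its right-hand side in \eqref{eq:inc}, and a scan of the block $[m,r]$ adds these up.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interval}]
Apply Claims~\ref{clm:entry} and~\ref{clm:values} to $[\ell,r]=[2,n]$ with $m=\lfloor(\ell+r)/2\rfloor$, and recursively to $[\ell,m-1]$ and $[m+1,r]$ when they are nonempty. An interval inside $[\ell,r]$ either contains $m$ or lies in one of these two parts, so every interval cut is considered.

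The recursion has $O(\log n)$ levels and depends only on $n$, so each vertex knows its subproblem, if any, at each level. The subproblems of one level are disjoint. They therefore share the same scans, with $m$ included in every label.

Finally, find the smallest triple $(f(b),m,b)$ over the BFS tree. By \eqref{eq:entry}, the corresponding cut consists of $[m,b]$ and the vertices with $t(x)\le b$ in the subproblem with midpoint $m$. So each vertex knows its side, and tells its neighbors.
\end{proof}

\section{The min-cut algorithm}\label{sec:alg}

\subsection{A schematic algorithm for minimum 2-respecting cut}

The best interval cut under $w$ need not 2-respect $T$. This would be harmless for Theorem~\ref{thm:main}, but Theorem~\ref{thm:2res} asks for a cut that does. We therefore charge a penalty for each crossing of the tour. Given a tour graph $H$ with $h(e)$ copies of each edge $e$, let
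\[
w_H(e)=w(e)+(W+1)\,h(e).
\]

\begin{algorithm}[ht]
\caption{Minimum 2-respecting cut of a spanning tree $T$}\label{alg:2res}
\begin{algorithmic}[1]
\For{each power of two $\Lambda\in[2,4W]$, repeating $\Theta(\log n)$ times independently}
\State Sample $H=H(T,\Lambda)$. \Comment{Claim~\ref{clm:build}}
\State Number the vertices along an Euler tour of $H$. \Comment{Claims~\ref{clm:euler} and~\ref{clm:scan}}
\State Record a minimum interval cut under $w_H$, and its $w_H$-value. \Comment{Lemma~\ref{lem:interval}}
\EndFor
\State Output a cut with the least recorded value, and that value minus $2(W+1)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:2res}]
Algorithm~\ref{alg:2res} runs $O(\log^2n)$ trials, and w.h.p.\ each takes $\rounds$ rounds.

Let $S$ be a minimum 2-respecting cut, of value $\mu\le W$. In any trial, the $w_H$-value of a cut $X$ is $\cut(X)+(W+1)|\delta_H(X)|$, where $|\delta_H(X)|$ is even and positive. If $|\delta_H(X)|\ge4$, this value exceeds $\mu+2(W+1)$. If $|\delta_H(X)|=2$, then $X$ 2-respects $T$ because $H$ contains $T$, and so $\cut(X)\ge\mu$. Hence every recorded value is at least $\mu+2(W+1)$, and only a minimum 2-respecting cut can attain this bound.

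One of the values of $\Lambda$ lies in $[2\mu,4\mu)$. By Lemma~\ref{lem:random}, w.h.p.\ some trial with this $\Lambda$ has $|\delta_H(S)|=2$. In that trial $S$ or its complement is an interval cut, so the bound is attained.
\end{proof}

\subsection{The min-cut algorithm for weighted graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the $O(\log^3n)$ trees of Theorem~\ref{thm:packing}, run Algorithm~\ref{alg:2res} on each, and keep the lightest cut found. W.h.p.\ this takes $\rounds$ rounds, all runs succeed, and one of the trees is 2-respected by a min-cut. The cut we keep is then a min-cut.
\end{proof}

\appendix
\section{Reduction to 2-respecting cut}\label{app:packing}

Nothing in this appendix is new. It is the greedy tree packing argument of \cite{Kar00,Tho07}, with the multiplicative weights analysis that goes back to \cite{PST95}. We use Karger's sampling theorem in the following form.

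\begin{lemma}[\cite{Kar99}]\label{lem:karger}
For every $c\ge1$ there is $c'\ge2$ such that the following holds. Take an unweighted $n$-vertex multigraph with min-cut value $\lambda$, and keep each edge independently with probability $p$, where $p\lambda\ge c'\ln n$. With probability $1-O(n^{-c})$, the fraction of edges kept in every cut is between $0.9p$ and $1.1p$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Let $k=c'\ln n$ and $\tau=\lceil100k\ln(2W)\rceil$. For each $p=2^{-j}$ with $0\le j\le\log_2W$, do the following. View each edge $e$ as $w(e)$ parallel unit edges, and keep each of these with probability $p$ to get a multigraph $K$. Compute $\tau$ spanning trees of $K$ in turn. Each is an MST with respect to the \emph{loads}, where the load of an edge of $K$ is the number of earlier trees that contain it.

Each tree takes one MST computation in $G$, in which an edge costs the least load among its copies in $K$. An edge with no copies costs $\tau$, so it is used only if $K$ is disconnected. In total we get $O(\log^3n)$ spanning trees of $G$ in $\rounds$ rounds.

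Let $S$ be a min-cut of $G$, of value $\lambda$. Consider $p=1$ if $\lambda<2k$, and otherwise the $p$ with $k\le p\lambda<2k$. Let $\kappa$ be the min-cut value of $K$. Trivially in the first case, and w.h.p.\ by Lemma~\ref{lem:karger} in the second,
\begin{equation}\label{eq:skeleton}
0.9p\lambda\le\kappa\le|\delta_K(S)|\le1.1p\lambda\le2.2k .
\end{equation}

Give each edge of $K$ the price $1.1^{\mathrm{load}}$, and let $\Phi$ be the total price, initially at most $W$. The next tree is also an MST for the prices. Fix $\theta\ge0$, and suppose the edges of price at most $\theta$ form $q$ components. Then the tree has $q-1$ edges of price above $\theta$. The graph $K$ has at least $\kappa(q-1)/2$ such edges, since for $q\ge2$ at least $\kappa$ edges leave each component. Integrating over $\theta$ shows that the tree has price at most $2\Phi/\kappa$.

So each tree multiplies $\Phi$ by at most $1+0.2/\kappa$, and in the end $\Phi\le W\exp(0.2\tau/\kappa)$. Every load is then at most $\ln\Phi/\ln1.1\le10.5\ln W+2.1\tau/\kappa$. By \eqref{eq:skeleton}, the average number of edges in which a tree crosses $S$ is at most
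\[
\frac{|\delta_K(S)|}{\tau}\left(10.5\ln W+\frac{2.1\tau}{\kappa}\right)
\le\frac{2.2\cdot10.5}{100}+2.1\cdot\frac{11}{9}<3 .
\]
Hence $S$ 2-respects one of the trees.
\end{proof}

\end{document}
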